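\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Gaussian comparison and anti-concentration on balls:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the dimension-free inequality of
G\"otze, Naumov, Spokoiny and Ulyanov which compares the probabilities of a
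ball under two Gaussian measures on a Hilbert space. The proof uses no
interpolation between the measures and treats all spectra at once. It rests on
the Poisson representation of the non-central $\chi^2$ law, and on the fact
that an exponential density is at most twice the density of its
symmetrization. The constant is explicit. Together with Yamazato's unimodality
theorem, the argument gives the same bound in total variation.
\end{abstract}

\section{Introduction}

Bootstrap confidence sets and Bayesian credible sets are often balls whose
radius is calibrated under one Gaussian law and then used under another. The
resulting error is controlled by a theorem of G\"otze, Naumov, Spokoiny and
Ulyanov \cite[Theorem~2.1]{GNSU}. Their bound is linear in the
$\ell^1$-distance between the two covariance spectra and quadratic in the
shift. Unlike the bounds obtained from Pinsker's inequality or from Stein's
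identity \cite{KS}, it contains no inverse covariance operator. This paper
proves their theorem in full generality by a simpler argument.

The proof in \cite{GNSU} has two parts. The first bounds the density of
$\|\xi-a\|^2$ for a centered Gaussian element $\xi$. It separates three types
of spectra, and uses H\"older's inequality with implicitly defined exponents, a
recursion for a family of integrals, and two convolution estimates. The second
part joins the two measures by paths, one for the covariance and one for the
mean. It differentiates the Fourier inversion formula along each path,
expresses the derivatives through auxiliary densities, and integrates the
density bound along the path.

The first part has been revisited several times. Bobkov, Naumov and Ulyanov
\cite{BNU} replaced H\"older's inequality by minimization of a concave function
over a polytope, and added a matching lower bound for $a=0$. Their proof, which
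keeps the three cases and the convolution estimates, is the simplest earlier
one known to us. Further density and anti-concentration bounds are given in
\cite{CK} and \cite[Section~7]{Zhilova}. We know of no earlier replacement for
the second part that yields the full theorem.

Our starting point is that an independent shift $b$ acts on the law of the
squared norm by convolution:
\begin{equation}\label{eq:key}
  \|\xi+b\|^2\eqd\|\xi\|^2+R,
  \qquad R\ge0 \text{ independent of } \xi,
  \qquad \E R=\E\|b\|^2 .
\end{equation}
An increase of the covariance is such a shift, and any two spectra can be
increased to their termwise maximum. This replaces the second part by the
triangle inequality, and the density bound is then needed only for the two
given centered elements. The identity shortens the first part as well. It shows
that $\|\xi\|^2$ has an exponential summand. Symmetrizing this summand costs a
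factor of $2$, after which a single Fourier estimate covers every spectrum.

Identity \eqref{eq:key} is classical in substance. In one dimension and for
fixed $b$ it is the Poisson representation of the non-central $\chi^2$ law, and
$R$ is a multiple of Siegel's $\chi^2$ variable with zero degrees of freedom
\cite{Siegel}. Mixture representations of positive quadratic forms go back to
Robbins and Pitman \cite{RP} and Ruben \cite{Ruben}. Fourier inversion is used
for the density in \cite{GNSU,BNU} too, and expanding the product in the
characteristic function is a standard device. The contribution here is the use
of \eqref{eq:key} in place of interpolation, and the symmetrization which
removes the cases.

After one example, we state the results in Section~\ref{S:main} and prove them
in Section~\ref{S:proofs}. Appendix~\ref{A:tech} verifies \eqref{eq:key}.
Appendix~\ref{A:tv}, on which nothing else depends, treats total variation.

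\subsection{An application example}

Consider the question of prior impact from \cite[Section~1.1]{GNSU}. In a
linear Gaussian model, let a Gaussian prior give the posterior
$\ND(\theta,\Sigma)$, and let $B$ be the ball centered at $\theta$ with
posterior mass $1-\alpha$. A Gaussian prior with a larger covariance gives a
posterior $\Pi_1=\ND(\theta+a,\Sigma_1)$ with $\Sigma_1\ge\Sigma$. This amounts
to an independent shift $b\sim\ND(a,\Sigma_1-\Sigma)$. If $\Sigma$ has rank at
least two, Corollary~\ref{C:shift} below yields
\[
  0\le 1-\alpha-\Pi_1(B)\le
  \frac{1.6\,\bigl(\tr\Sigma_1-\tr\Sigma+\|a\|^2\bigr)}
  {\|\Sigma\|_{\mathrm{Fr}}^{1/2}
   \bigl(\|\Sigma\|_{\mathrm{Fr}}^2-\|\Sigma\|^2\bigr)^{1/4}},
\]
where $\|\Sigma\|_{\mathrm{Fr}}$ and $\|\Sigma\|$ are the Frobenius and
operator norms.

\section{Main results}\label{S:main}

Let $\HH$ be a real separable Hilbert space. For a centered Gaussian element
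$\xi$ in $\HH$ with covariance operator $\Sigma_\xi$, list the positive
eigenvalues of $\Sigma_\xi$ with multiplicity as
$\lambda_{1\xi}\ge\lambda_{2\xi}\ge\dots$, and append zeros if the list is
finite. This sequence $\lambda_\xi$ is summable, and
$\|\xi\|^2\eqd\sum_j\lambda_{j\xi}Z_j^2$. Here the $Z_j$ are independent
standard normal variables and $\eqd$ means equality in law. Put
\[
  \Lambda_{k\xi}^2\eqdef\sum_{j\ge k}\lambda_{j\xi}^2,\qquad
  K_\xi\eqdef(\Lambda_{1\xi}\Lambda_{2\xi})^{-1/2},\qquad
  \|\lambda_\xi-\lambda_\eta\|_1\eqdef\sum_j|\lambda_{j\xi}-\lambda_{j\eta}| .
\]
The rank of $\xi$ is the rank of $\Sigma_\xi$, so $K_\xi$ is finite exactly
when the rank is at least two. The probability space is enlarged whenever
further independent variables are needed.

\begin{theorem}\label{T:main}
Let $\xi$ and $\eta$ be centered Gaussian elements in $\HH$ of rank at least
two. Then for every $a\in\HH$
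\begin{equation}\label{eq:main}
  \sup_{x>0}\bigl|\P(\|\xi-a\|\le x)-\P(\|\eta\|\le x)\bigr|
  \le 1.6\,\max(K_\xi,K_\eta)
  \bigl(\|\lambda_\xi-\lambda_\eta\|_1+\|a\|^2\bigr).
\end{equation}
\end{theorem}

In \cite[Theorem~2.1]{GNSU} the factor in front of the last bracket is an
absolute constant times $\varkappa(\Sigma_\xi)+\varkappa(\Sigma_\eta)$, where,
with the index $\xi$ or $\eta$ suppressed,
\[
  \varkappa(\Sigma)=
  \begin{cases}
    \Lambda_1^{-1}, & 3\lambda_1^2\le\Lambda_1^2,\\
    (\lambda_1\Lambda_2)^{-1/2}, & 3\lambda_1^2>\Lambda_1^2,\ \
        3\lambda_2^2\le\Lambda_2^2,\\
    (\lambda_1\lambda_2)^{-1/2}, & 3\lambda_1^2>\Lambda_1^2,\ \
        3\lambda_2^2>\Lambda_2^2 .
  \end{cases}
\]
We have $K\le(3/2)^{1/4}\varkappa$. In the first line this follows from
$\Lambda_2^2\ge\frac23\Lambda_1^2$, and in the other two from
$\lambda_k\le\Lambda_k$. If one of the ranks is below two, the corresponding
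$\varkappa$ is infinite and there is nothing to prove (if the last bracket
vanishes, the two norms have the same law). Hence Theorem~\ref{T:main} gives
the whole of \cite[Theorem~2.1]{GNSU}, with the constant $1.8$.

The factor $K_\xi$ comes from the following density bound, which is
\cite[Theorems~2.6 and~2.7]{GNSU} with an explicit constant. We have not
optimized this constant. For $a=0$ the smaller value $2/\sqrt\pi$ is obtained
in \cite{BNU}.

\begin{theorem}\label{T:density}
Let $\xi$ be a centered Gaussian element in $\HH$ of rank at least two, and let
$a\in\HH$. Then $\|\xi-a\|^2$ has a density bounded by $1.6\,K_\xi$. In
particular, it falls in any interval of length $\varepsilon$ with probability
at most $1.6\,K_\xi\,\varepsilon$.
\end{theorem}

The link between the two theorems is a one-sided comparison, in which the
perturbation need not be Gaussian or centered.

\begin{corollary}\label{C:shift}
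Let $\xi$ be as in Theorem~\ref{T:density}, and let $b$ be a random element in
$\HH$, independent of $\xi$, with $\E\|b\|^2<\infty$. Then for all $x>0$
\[
  0\le\P(\|\xi\|\le x)-\P(\|\xi+b\|\le x)\le1.6\,K_\xi\,\E\|b\|^2 .
\]
\end{corollary}

\section{Proofs of the main results}\label{S:proofs}

The only auxiliary statement is identity \eqref{eq:key}, proved in
Lemma~\ref{L:key}.

\begin{proof}[Proof of Theorem~\ref{T:density}]
Adding an independent variable preserves an upper bound on a density, so by
\eqref{eq:key} we may take $a=0$. We drop the index $\xi$ and put
$Q\eqdef\|\xi\|^2$.

Let $e_1,e_2$ be orthonormal eigenvectors for $\lambda_1,\lambda_2$. Since
$\lambda_1\ge\lambda_2$, the element $\xi$ is distributed as
$\sqrt{\lambda_2}\,(Z_1e_1+Z_2e_2)$ plus an independent Gaussian element. By
\eqref{eq:key}, $Q\eqd T+R$ with independent summands, where
$T\eqdef\lambda_2(Z_1^2+Z_2^2)$ has the exponential density
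$(2\lambda_2)^{-1}e^{-y/(2\lambda_2)}$, $y>0$. Let $T'$ be a copy of $T$
independent of everything else. The density of $T-T'$ is
$(4\lambda_2)^{-1}e^{-|y|/(2\lambda_2)}$, which is everywhere at least half the
density of $T$. Conditioning on $R$, we get
\begin{equation}\label{eq:sym}
  \P(Q\in A)\le2\,\P(Q-T'\in A)\qquad\text{for all Borel sets } A\subset\R .
\end{equation}

The characteristic function of $Q-T'$ is
$f(t)=(1+2i\lambda_2t)^{-1}\prod_j(1-2i\lambda_jt)^{-1/2}$. Therefore
\[
  |f(t/2)|^{-4}=\prod_j(1+w_jt^2),\qquad
  (w_j)\eqdef(\lambda_1^2,\lambda_2^2,\lambda_2^2,\lambda_2^2,
  \lambda_3^2,\lambda_4^2,\dots).
\]
The sum of the $w_j$ is at least $\Lambda_1^2$, and it is at least
$\Lambda_2^2$ after any one or two terms are deleted. Expand the product in
powers of $t^2$. All coefficients are non-negative, the coefficient of $t^2$ is
at least $\Lambda_1^2$, and that of $t^6$ is
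\[
  \frac16\sum_jw_j\sum_{k\ne j}w_k\sum_{l\ne j,k}w_l
  \ge\frac16\,\Lambda_1^2\Lambda_2^4 .
\]
With $\tau\eqdef6^{1/4}/\Lambda_2$, these two terms give
$|f(t/2)|\le(\Lambda_1t)^{-1/2}\min(1,\tau/t)$ for $t>0$. Thus $f$ is
integrable. By Fourier inversion and \eqref{eq:sym}, $Q$ has a density bounded
by
\[
  2\cdot\frac1{2\pi}\int_{-\infty}^\infty|f(t)|\,dt
  =\frac1\pi\int_0^\infty|f(t/2)|\,dt
  \le\frac4\pi\sqrt{\frac{\tau}{\Lambda_1}}
  =\frac{4\cdot6^{1/8}}{\pi}\,K<1.6\,K .\qedhere
\]
\end{proof}

\begin{remark}
The modulus of the characteristic function of $Q$ alone cannot give the
theorem, as is pointed out in \cite{CK}. It is the same for $Z_1^2+Z_2^2$ and
for $Z_1^2-Z_2^2$, and the latter has an unbounded density. Inequality
\eqref{eq:sym} is the place where positivity of the weights enters.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C:shift}]
By \eqref{eq:key}, the difference equals $\P(x^2-R<\|\xi\|^2\le x^2)$.
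Conditioning on $R$ and applying Theorem~\ref{T:density}, we bound this by
$1.6\,K_\xi\,\E R=1.6\,K_\xi\,\E\|b\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Corollary~\ref{C:shift} with $b=-a$, replacing $\|\xi-a\|$ by $\|\xi\|$
costs at most $1.6\,K_\xi\|a\|^2$. It remains to compare $\|\xi\|$ with
$\|\eta\|$. Their laws depend only on the spectra, so we may assume that
$\HH=\ell^2$, $\Sigma_\xi=\diag(\lambda_{j\xi})$ and
$\Sigma_\eta=\diag(\lambda_{j\eta})$. Take centered Gaussian elements $\xi'$
and $\eta'$, independent of $\xi$ and $\eta$, with
\[
  \Sigma_{\xi'}=\diag\bigl((\lambda_{j\eta}-\lambda_{j\xi})_+\bigr),\qquad
  \Sigma_{\eta'}=\diag\bigl((\lambda_{j\xi}-\lambda_{j\eta})_+\bigr),
\]
where $u_+=\max(u,0)$. Both $\xi+\xi'$ and $\eta+\eta'$ are centered Gaussian
with covariance $\diag(\max(\lambda_{j\xi},\lambda_{j\eta}))$, so they have the
same law. Two applications of Corollary~\ref{C:shift} give
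\[
  \bigl|\P(\|\xi\|\le x)-\P(\|\eta\|\le x)\bigr|
  \le1.6\,\bigl(K_\xi\,\E\|\xi'\|^2+K_\eta\,\E\|\eta'\|^2\bigr).
\]
Since $\E\|\xi'\|^2+\E\|\eta'\|^2=\|\lambda_\xi-\lambda_\eta\|_1$, this proves
\eqref{eq:main}.
\end{proof}

\appendix

\section{A technical result}\label{A:tech}

\begin{lemma}\label{L:key}
Let $\xi$ be a centered Gaussian element in $\HH$ of any rank, and let $b$ be a
random element in $\HH$, independent of $\xi$, with $\E\|b\|^2<\infty$. Then
there is a random variable $R$ satisfying \eqref{eq:key}.
\end{lemma}

\begin{proof}
Take coordinates in an orthonormal basis of $\HH$ consisting of eigenvectors of
$\Sigma_\xi$. The coordinates $\xi_j\sim\ND(0,v_j)$, $v_j\ge0$, are
independent. Completing the square in the Gaussian integral gives
\[
  \E\bigl[e^{it(\xi_j+b_j)^2}\,\big|\,b\bigr]
  =\E e^{it\xi_j^2}\cdot\exp\Bigl\{\frac{it\,b_j^2}{1-2iv_jt}\Bigr\}.
\]
For given $b$, the last factor is the characteristic function of a variable
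$R_j\ge0$ with mean $b_j^2$. Indeed, if $v_j=0$, take $R_j=b_j^2$. If $v_j>0$,
the factor equals
\[
  \exp\Bigl\{\frac{b_j^2}{2v_j}\Bigl(\frac1{1-2iv_jt}-1\Bigr)\Bigr\},
\]
so take for $R_j$ a sum of independent exponential variables of mean $2v_j$,
their number being an independent Poisson variable of mean $b_j^2/(2v_j)$.

Generate the $R_j$ from $b$, using a fresh independent source of randomness for
each $j$. Then $R\eqdef\sum_jR_j$ is independent of $\xi$, and
$\E R=\E\|b\|^2$. Given $b$, each of the sequences
$\bigl((\xi_j+b_j)^2\bigr)_j$ and $(\xi_j^2+R_j)_j$ has independent
non-negative terms, and corresponding terms have the same law. Hence the two
sums have the same law.
\end{proof}

\section{The same bound in total variation}\label{A:tv}

Kosov \cite{Kosov} obtained total variation bounds for norms of Gaussian
vectors, with a different right-hand side and with the factor
$(\lambda_1\lambda_2)^{-1/2}$ in place of $K$. The argument above extends to
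total variation with no change in the bound, at the price of one citation.

A real random variable $Q$ is self-decomposable if for every $c\in(0,1)$ one
has $Q\eqd cQ+R_c$ with $R_c$ independent of $Q$. Yamazato's theorem
\cite{Yamazato} states that such a variable is unimodal: its distribution
function is convex to the left of some point and concave to the right of it.

\begin{theorem}
Under the conditions of Theorem~\ref{T:main}, the right-hand side of
\eqref{eq:main} bounds $|\P(\|\xi-a\|\in A)-\P(\|\eta\|\in A)|$ for every Borel
set $A\subset\R$.
\end{theorem}

\begin{proof}
For an independent copy $\tilde\xi$ of $\xi$ we have
$\xi\eqd\sqrt c\,\xi+\sqrt{1-c}\,\tilde\xi$, so $Q=\|\xi\|^2$ is
self-decomposable by \eqref{eq:key}. By Yamazato's theorem and
Theorem~\ref{T:density}, it has a density $p\le M\eqdef1.6\,K_\xi$ whose level
sets $I_u=\{p>u\}$ are intervals. Hence for $r\ge0$
\[
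  |\P(Q\in A)-\P(Q+r\in A)|
  \le\frac12\int_{-\infty}^\infty|p(y)-p(y-r)|\,dy
  =\frac12\int_0^M\bigl|I_u\,\triangle\,(I_u+r)\bigr|\,du\le Mr .
\]
Averaging over $r=R$ shows that the total variation distance between the laws
of $\|\xi\|$ and $\|\xi+b\|$ is at most $1.6\,K_\xi\,\E\|b\|^2$. Use this in
place of Corollary~\ref{C:shift} in the proof of Theorem~\ref{T:main}.
\end{proof}

\end{document}
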